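\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Universal dynamics in the layers of nested invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nested invariant cones (NICs) confine recurrent dynamics to layers. We prove a converse for networks of monotone interactions: the widest layer carries arbitrary dynamics. For every strongly connected signed graph $G$ on $n$ vertices, we compute the least possible width $d(G)$ of NICs shared by all systems with interaction graph $G$. It is $1$ for tridiagonal networks, $2$ for cyclic networks, and $n$, $n-1$ or $n-2$ for all others.

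Every orientation-preserving embedding of the unit ball of $\R^{d(G)}$ into $\R^{d(G)}$ is approximated, in any $C^r$ norm, by the period map of a periodically forced system on $G$, restricted to a normally hyperbolic disc. If $G$ is neither cyclic nor a starlike tree, the same holds in dimension $d(G)-1$ for return maps of autonomous systems. Both dimensions are optimal. This gives a counterpart, for sparse networks, of Smale's theorem on competing species.

As applications, one additional arc makes the return maps of cyclic feedback systems universal in dimension at least $n-3$, and one branch point makes periodically forced scalar parabolic equations on a metric graph universal in every dimension.
\end{abstract}

\section{Introduction}

Invariant cones are the main source of restrictions on systems with monotone interactions. Hirsch \cite{H1} proved that the limit sets of a cooperative or competitive system in $\R^n$ embed in flows on $\R^{n-1}$. Smale \cite{Smale} had shown that, when every variable may act on every other, any dynamics of dimension $n-1$ does occur. These two theorems describe exactly what one convex cone can achieve on a complete graph.

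Most networks are sparse, however, and a sparse network may preserve a whole hierarchy
\[
\{0\}=C^0\subset C^1\subset\cdots\subset C^N=\R^n
\]
of cones of ranks $0=k_0<\dots<k_N=n$. These are the nested invariant cones (NICs) of Tere\v s\v c\'ak \cite{Ter}. In tridiagonal systems the ranks increase by one, and bounded solutions converge \cite{Smillie,Smith,FO1}. In cyclic feedback systems they increase by at most two, and a Poincar\'e--Bendixson theorem holds \cite{MPSm,MPSe,FO2}. Scalar parabolic equations on an interval and on the circle behave in the same two ways. Recently Cheng, Zhang and Zhou \cite{CZZ} proved that, for general systems with NICs, each connected component of the Birkhoff center lies in one layer $C^j\setminus C^{j-1}$. Under a transversality condition of codimension $d$ it embeds in $\R^d$, and the entropy vanishes if $d\le2$.

All these results are upper bounds, and the basic question is whether they are complete. Does a network have hidden cones? If its best NICs have a wide layer, can the whole layer be used, or does sparsity itself keep the dynamics low-dimensional? Smale's construction gives no answer, because it adds a large all-to-all coupling to the given vector field. On a sparse graph each equation involves only two or three variables. The sign patterns preserving the classical cones of vectors with few sign changes were found by Weiss and Margaliot \cite{WM}, and convergence for special nonlinearities on trees was proved by Fiedler and Gedeon \cite{FG}. Realization theorems are known for parabolic equations in several space dimensions \cite{Pol} and for forced equations on the circle \cite{SF}.

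Motivated by this question, we call $\max_i(k_i-k_{i-1})$ the width of a family of NICs, and we let $d(G)$ be the least width of NICs shared by all systems on a strongly connected signed graph $G$. Theorem~\ref{A} shows that, unless $G$ is tridiagonal or cyclic,
\[
d(G)=n-c^+-c^-.
\]
Here $c^+,c^-\in\{0,1\}$ record whether $G$ is cooperative and whether it is competitive, up to reflections of the coordinates.

Our main results say that this width is attained by arbitrary dynamics. For periodically forced systems this holds on every network (Theorem~\ref{B}). For autonomous systems it holds on every network that is neither cyclic nor a starlike tree: return maps are universal in dimension exactly $d(G)-1$, the remaining dimension being the flow direction (Theorem~\ref{C}). Thus a network with $n+1$ arcs can be as rich, in this sense, as an arbitrary vector field on $\R^n$. If $G$ has a negative cycle the dynamics is attracting, so it is visible in the statistics of typical orbits (Theorem~\ref{D}).

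We apply these results to the two classes of equations treated in \cite{CZZ}. In both, the smallest change of the underlying geometry replaces planar dynamics by high-dimensional universal dynamics; see Theorems~\ref{app1} and~\ref{app2}.

The main difficulty is the autonomous case. Bifurcation from an equilibrium is not enough; on a tree, for instance, all eigenvalues at equilibria are real. We work along a long periodic orbit, from which each vertex can read the time, so that the linearization becomes a control. The proof has three stages. First we show that an open semigroup of matrices is neutral, and then universal, between consecutive dominated indices. Next we construct periodic orbits whose monodromy semigroup has only the two obvious dominations. Finally we show that these orbits can be made to wind around arbitrarily often, so that every long word in the semigroup is realized. The first stage uses ideas from the theory of open semigroups and limit cones \cite{ST,Ben}, and the transitions of Bonatti, D\'iaz and Pujals \cite{BDP}. The notion of universality and the use of shears come from \cite{BD,Tur}, and our perturbations along an orbit adapt Franks' lemma \cite{Fr}.

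The paper is organized as follows. Section~\ref{s2} contains the definitions, and Section~\ref{s3} the hypotheses and main results. Section~\ref{s4} proves the universality criterion. Section~\ref{s5} determines the monodromy semigroups and proves the main theorems. Section~\ref{s6} gives the applications. Appendix~\ref{appA} proves an extension lemma, and Appendix~\ref{appB} explains why starlike trees are excluded.

\section{Networks and their NICs}\label{s2}

We introduce networks in Subsection~\ref{s21}, and NICs and universality in Subsection~\ref{s22}.

\subsection{Basic notions}\label{s21}

A \emph{network} $G$ is a strongly connected directed graph on $\{1,\dots,n\}$, $n\ge2$, without loops or repeated arcs, in which each arc $j\to i$ has a sign $s_{ij}=\pm1$. We write $[i]=\{i\}\cup\{j:j\to i\}$, and $E_{ij}$ for the matrix units. A \emph{$G$-matrix} is a real matrix with $s_{ij}a_{ij}>0$ on arcs and $a_{ij}=0$ for $j\notin[i]$. Its diagonal is unrestricted. A \emph{$G$-system} is a $C^1$ equation $\dot x=f(x)$ on $\R^n$ whose Jacobian is everywhere a $G$-matrix. \emph{Periodic $G$-systems} $\dot x=f(t,x)$, of any period, are defined likewise.

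The systems we construct are $C^\infty$, and only their values on a cube matter. Composing each variable with a bounded increasing function, equal to the identity on a long interval, makes $f$ bounded with bounded derivatives. Subtracting from each $f_i$ a suitable function of $x_i$ that vanishes on a long interval makes the system dissipative.

Cycles are directed and simple, and the sign of a cycle is the product of the signs of its arcs. It is unchanged by the reflections $x_i\mapsto-x_i$. Put $c^+(G)=1$ if all cycles are positive, and $c^+(G)=0$ otherwise. In the first case reflections make all arcs positive. Reversing time replaces $G$ by the network $-G$ with opposite signs, and we put $c^-(G)=c^+(-G)$.

\begin{defn}
A network is a \emph{tree} if all its cycles are positive $2$-cycles; its underlying undirected graph is then a tree. A tree is \emph{tridiagonal} if no vertex has degree at least three, and \emph{starlike} if at most one does. A network is \emph{cyclic} if it has a cycle through all vertices, other than a positive $2$-cycle, and every other arc is the reverse of an arc of this cycle and has the same sign.
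\end{defn}

\begin{lem}\label{short}
If $G$ is neither a tree nor cyclic, it has a cycle $Z$ of length $l<n$, other than a positive $2$-cycle, whose vertices span a cyclic subnetwork.
\end{lem}

\begin{proof}
Let $Z$ be a shortest cycle that is not a positive $2$-cycle. Any further arc between its vertices closes a shorter cycle with a part of $Z$, and this must be a positive $2$-cycle. So $Z$ spans a cyclic subnetwork, and $l<n$.
\end{proof}

\subsection{Notions about NICs and universality}\label{s22}

A \emph{cone of rank $k$} is a closed set $C$ with $\R C\subset C$ in which the largest dimension of a linear subspace is $k$.

\begin{defn}
A family of \emph{NICs for $G$} is a chain $\{0\}=C^0\subset\dots\subset C^N=\R^n$ of cones of ranks $0=k_0<\dots<k_N=n$ such that, for any two solutions of any $G$-system,
\[
x(0)-y(0)\in C^i\setminus\{0\}\quad\Longrightarrow\quad x(t)-y(t)\in\operatorname{Int}C^i\quad(t>0).
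\]
Its \emph{width} is $\max_i(k_i-k_{i-1})$. The least possible width is denoted by $d(G)$.
\end{defn}

Let $B^k$ be the closed unit ball of $\R^k$, $k\ge1$.

\begin{defn}
A class $\cP$ of maps is \emph{$k$-universal} if the following holds for every orientation-preserving $C^\infty$ embedding $h:B^k\to\R^k$, every $r\ge1$ and every $\varepsilon>0$. There are $P\in\cP$, a map $\tilde h$ with $\|\tilde h-h\|_{C^r(B^k)}<\varepsilon$, and a $C^r$ embedding $\iota$ of a ball containing $B^k\cup\tilde h(B^k)$, such that
\[
P\circ\iota=\iota\circ\tilde h\quad\text{on }B^k
\]
and the image $D$ of $\iota$ is normally hyperbolic.
\end{defn}

Normal hyperbolicity means that there is a continuous splitting $N^u\oplus TD\oplus N^s$ along $D$, preserved by $DP$ over $\iota(B^k)$, in which $N^u$ is expanded and $N^s$ is contracted, at rates dominating those on $TD$. The disc is \emph{attracting} if $N^u=0$.

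\section{Hypotheses and main results}\label{s3}

\subsection{Hypotheses}

\begin{enumerate}[\bf(H1)]
\item $G$ is a network on $n$ vertices, and $c^\pm=c^\pm(G)$.
\item $G$ is neither cyclic nor a starlike tree.
\item $G$ has a negative cycle, that is, $c^+=0$.
\end{enumerate}

Hypothesis (H1) is assumed throughout.

\subsection{Main results}

\begin{thmm}\label{A}
Assume {\rm(H1)}. Then $d(G)=1$ if $G$ is tridiagonal, $d(G)=2$ if $G$ is cyclic, and $d(G)=n-c^+-c^-$ otherwise.
\end{thmm}

\begin{thmm}\label{B}
Assume {\rm(H1)}. The period maps of periodic $G$-systems are $k$-universal if and only if $k\le d(G)$. For such $k$ it suffices to use smooth dissipative systems
\begin{equation}\label{forced}
\dot x_i=(Lx)_i+f_i(t,x_i),\qquad i=1,\dots,n,
\end{equation}
where $L$ is any prescribed $G$-matrix. Under {\rm(H3)} the discs can be chosen attracting.
\end{thmm}

\begin{thmm}\label{C}
Assume {\rm(H1)--(H2)}. The first return maps of autonomous $G$-systems to local cross-sections are $k$-universal if and only if
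\[
k\le d(G)-1=n-1-c^+-c^-.
\]
The systems can be chosen smooth and dissipative. Under {\rm(H3)} the discs can be chosen attracting.
\end{thmm}

\begin{rmk}
Neither part of (H2) hides high-dimensional return maps. Cyclic networks have planar recurrent dynamics \cite[Theorem 6.1]{CZZ}, and starlike trees have no periodic orbits (Appendix~\ref{appB}). Unlike Smale's theorem, Theorem~\ref{C} concerns return maps and realizes a dense set of them. This suffices for every phenomenon that persists under $C^r$-small perturbations.
\end{rmk}

The next theorem gives two such phenomena.

\begin{thmm}\label{D}
Assume {\rm(H1)--(H3)}, and put $d=d(G)\in\{n-1,n\}$. Some dissipative $G$-system has a hyperbolic attractor whose physical measure has $\lfloor(d-1)/2\rfloor$ positive Lyapunov exponents. Another has an attracting invariant torus of dimension $d-1$. Both properties persist under $C^1$-small perturbations.
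\end{thmm}

\section{A universality criterion}\label{s4}

In this section we prove the technical theorem behind Theorems~\ref{B} and~\ref{C}.

Let $E$ be a real vector space of dimension $m\ge2$, and order eigenvalues so that $|\lambda_1|\ge\dots\ge|\lambda_m|$. Let $S\subset GL(E)$ be a nonempty open semigroup. An index $k$ is \emph{dominated} if $|\lambda_k(g)|>|\lambda_{k+1}(g)|$ for all $g\in S$. By convention $0$ and $m$ are dominated. A matrix \emph{rotates at $k$} if $\lambda_k,\lambda_{k+1}$ are non-real conjugates and no other eigenvalue has their modulus. This is an open condition on the spectrum. A map $E\to E$ is a \emph{limit of $\cP$} if, on every ball and for every $r$, it is a $C^r$ limit of maps of $\cP$ written in suitable coordinates.

\begin{thm}[Universality criterion]\label{crit}
Let $J=\{j_0+1,\dots,j_1\}$, and assume:
\begin{enumerate}[\rm(S1)]
\item $j_0<j_1$ are consecutive dominated indices;
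\item $\sum_{k\in J}\log|\lambda_k|$ takes both signs on $S$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(a)]
\item $S$ contains a diagonalizable $g_*$ with positive eigenvalues such that $\lambda_k(g_*)=1$ exactly for $k\in J$.
\item Let $e\in E$ and $\ell\in E^*$ satisfy $\ell(e)\ne0$. Suppose there are numbers $\eta(g,\gamma)>0$ such that every sufficiently long composition of maps
\begin{equation}\label{shear}
g\circ(\Id+\eta\,e\,\gamma\circ\ell),\qquad g\in S,\quad\gamma\in C_c^\infty(\R),\quad|\eta|<\eta(g,\gamma),
\end{equation}
is a limit of $\cP$. Then $\cP$ is $k$-universal for $1\le k\le|J|$, with $\dim N^u=j_0$.
\end{enumerate}
\end{thm}

\subsection{Frames and the cone of exponents}

A \emph{frame} $F$ is an ordered $m$-tuple of independent lines. For $H\in\R^m$, let $\exp_FH$ multiply the $k$th line by $e^{H_k}$. We call $F$ an \emph{$S$-frame} if $\exp_FH\in S$ for some $H_1>\dots>H_m$. Since $S$ is open, weak inequalities suffice, and the $S$-frames form an open set.

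\begin{lem}\label{frames}
\begin{enumerate}[\rm(a)]
\item For $g\in S$ there are an $S$-frame $F$ and $N\ge1$ such that $\exp_F\bigl(N(\log|\lambda_k(g)|)_k\bigr)\in S$.
\item For any two $S$-frames $F,F'$, some element of $S$ maps $F$ to $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Perturb the real Jordan blocks of $g$, keeping the moduli of the eigenvalues, so that $g$ becomes semisimple with all arguments in $\pi\mathbb Q$. Then take a power.

(b) Passing through a third $S$-frame, we may assume that $F$ and $F'$ are in general position. Gaussian elimination gives a unipotent $u$, upper triangular in $F$, and a unipotent $u'$, lower triangular in $F'$, with $u'uF=F'$. Let $g,g'\in S$ be diagonal in $F,F'$ with decreasing positive entries. Then $g^{-N}ug^N\to\Id$ and $g'^Nu'g'^{-N}\to\Id$. So $ug^N$ and $g'^Nu'$ lie in $S$ for large $N$, and $g'^Nu'ug^N$ maps $F$ to $F'$.
\end{proof}

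For any frame, $\{H:\exp_FH\in S\}$ is open and closed under addition. Its positive multiples therefore form an open convex cone $\cC_F$.

\begin{lem}\label{cone}
The cone $\cC=\cC_F$ is the same for all $S$-frames. If $k$ is not dominated, $\cC$ is invariant under the exchange of $H_k$ and $H_{k+1}$.
\end{lem}

\begin{proof}
Suppose that $X,Y\in S$ satisfy $XF=F'$ and $YF'=F$, and that $\exp_{F'}H\in S$. Then
\[
\bigl(Y\exp_{F'}(NH)X\bigr)^2=\exp_F(2NH+H^0)\in S,
\]
with $H^0$ independent of $N$. Hence $\cC_{F'}\subset\overline{\cC_F}$. By symmetry, openness and convexity, $\cC_{F'}=\cC_F$. Lemma~\ref{frames}(b) gives the first assertion.

If $k$ is not dominated, Lemma~\ref{frames}(a) gives an $S$-frame $F$ and $g=\exp_FH\in S$ with $H_k=H_{k+1}$. Let $R$ be the rotation by $\pi/(2N)$ in the plane of these two lines. It commutes with $g$, and $gR\in S$ for large $N$. So $(gR)^N\in S$ exchanges the two lines and preserves the others. Apply the first paragraph with $X=Y=(gR)^N$.
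\end{proof}

\subsection{Proof of Theorem~\ref{crit}}

\begin{proof}[Proof of Theorem~\ref{crit}]
(a) By (S2), Lemma~\ref{frames}(a) and convexity, $\cC$ contains a nonincreasing $H$ with $\sum_JH_k=0$. By (S1) and Lemma~\ref{cone}, its average over the permutations of $J$ lies in $\cC$. This average is nonincreasing and vanishes on $J$. A positive multiple of it gives $g_*\in S$. No other eigenvalue equals $1$, because $j_0$ and $j_1$ are dominated.

(b) Decrease some of the unit eigenvalues of $g_*$ slightly, so that $E^c=\ker(g_*-\Id)$ has dimension $k$. Let $\Pi$ be the spectral projection onto $E^c\cong\R^k$. For $R\in GL(E)$ near $\Id$, both $Rg_*$ and $g_*^2R^{-1}g_*^{-1}$ lie in $S$. Placing $g_*\circ(\Id+\eta e\,\gamma\circ\ell)$ between them gives the map
\begin{equation}\label{step}
\Psi(y)=g_*^3y+\eta\,\gamma(\ell Rg_*y)\,g_*^2R^{-1}e.
\end{equation}
On $E^c$ we have $\Pi\Psi=\Id+\eta Y$, where $Y(y)=\gamma(\ell Ry)\,\Pi R^{-1}e$.

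Since $\ell(e)\ne0$, the pairs $(R^{-1}e,\ell R)$ fill, up to scalar factors, an open subset of $E\times E^*$. Take $\gamma$ equal to a monomial on a long interval. It follows that, on any ball of $E^c$, the fields $Y$ span all polynomial vector fields.

The embedding $h$ is the restriction of the time-one map of a compactly supported time-dependent vector field. Freeze time on short intervals, approximate by polynomials, and apply the Lie--Trotter formula. This approximates $h$ in $C^r(B^k)$ by a composition $h_0$ of finitely many flows of fields $Y$. Replacing each flow by $N$ Euler steps gives $M=O(N)$ maps $\Id+\eta_\nu Y_\nu$, with $\eta_\nu=O(1/N)$ and with $Y_\nu$ in a fixed finite set. Their composition tends to $h_0$ in $C^r$.

Let $\Psi_1,\dots,\Psi_M$ be the corresponding maps \eqref{step}. By assumption, some $P\in\cP$ agrees on a large ball with $\Psi_M\circ\dots\circ\Psi_1$, after a compactly supported change of $\Psi_M$ of size at most $N^{-2}$ in $C^{r+1}$. Every $\Psi_\nu$ is globally within $O(1/N)$ of $g_*^3$ in $C^{r+1}$.

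Apply the center manifold theorem \cite{HPS} to this cyclic sequence of maps. The estimates of the graph transform do not depend on $M$. We obtain maps $\psi_\nu:E^c\to\ker\Pi$, $\nu\in\mathbb Z/M$, with $\|\psi_\nu\|_{C^r}=O(1/N)$, such that $\Psi_\nu$ maps the graph of $\psi_{\nu-1}$ onto that of $\psi_\nu$. These graphs are normally hyperbolic, with $j_0$ unstable directions. The map induced by $\Psi_\nu$ on $E^c$ is
\[
y\mapsto\Pi\Psi_\nu\bigl(y+\psi_{\nu-1}(y)\bigr)=y+\eta_\nu Y_\nu(y)+O(N^{-2})\quad\text{in }C^r.
\]
Hence the composition $\tilde h$ of the induced maps tends to $h_0$ as $N\to\infty$. Take $\iota(y)=y+\psi_0(y)$.
\end{proof}

\section{Structure of the monodromy semigroups}\label{s5}

We verify the criterion for periodic systems in Subsection~\ref{s51}, and along periodic orbits of autonomous systems in Subsections~\ref{s52}--\ref{s56}. The main theorems are proved in Subsection~\ref{s57}.

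We use Krener's theorem \cite{Kr} in the following form. If a set of matrices generates the Lie algebra $\mathfrak{gl}(E)$, then it contains $X_1,\dots,X_N$, possibly repeated, such that $(t_\nu)\mapsto e^{t_NX_N}\cdots e^{t_1X_1}$ is a submersion at points with arbitrarily small positive coordinates.

\subsection{Pebble tours}\label{s51}

Let $\Sigma$ be the semigroup generated by the exponentials of $G$-matrices, and let $S_G$ be its interior. The $G$-matrices generate $\mathfrak{gl}(\R^n)$, so $\Id\in\overline{S_G}$. Since $S_G\Sigma\subset S_G$, the open semigroup $S_G$ is dense in $\Sigma$.

Place $k$ pebbles on distinct vertices and move them one at a time, along an arc to an empty vertex, as in the graph puzzles of \cite{Wil}. A \emph{$k$-tour} is a sequence of moves that ends on the initial set of vertices. Its sign is the sign of the resulting permutation times the signs of all arcs used.

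\begin{prop}\label{tours}
\begin{enumerate}[\rm(a)]
\item The ranks of any NICs for $G$ are dominated for $S_G$.
\item If there is a negative $k$-tour, then $k$ is not dominated for $S_G$.
\item A cyclic network has a negative $(1+c^+)$-tour. A network that is neither tridiagonal nor cyclic has a negative $k$-tour whenever $c^+<k<n-c^-$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This is a version of the Perron theorem of \cite{FO3}. Let $C$ be one of the cones, of rank $k$. By strict invariance it contains an open set of $k$-planes. If $k$ is not dominated, Lemma~\ref{frames}(a) and a perturbation give $g\in S_G$ rotating at $k$ by an irrational angle. The iterates of a generic $k$-plane then accumulate on a family of planes whose union is the leading $(k+1)$-dimensional invariant subspace of $g$. So $C$ contains this subspace, a contradiction.

(b) Suppose that $k$ is dominated. Then $\lambda_1\cdots\lambda_k$ is real, continuous and nonzero on $S_G$, and it is positive on squares. Every $g\in\Sigma$ is joined to $\Id$ in $\Sigma\cup\{\Id\}$. So the product is positive at $g_0^2g$ for all $g_0\in S_G$, and these elements are dense in $\Sigma$.

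Let $P_Q$ be the coordinate projection associated with a set $Q$ of vertices. Both $P_Q$ and $\Id+s_{ij}E_{ij}$ are limits of $\Sigma$. If a move along $j\to i$ changes $Q$ to $Q'$, then $P_{Q'}(\Id+s_{ij}E_{ij})P_Q$ sends $e_j$ to $s_{ij}e_i$ and fixes the other basis vectors of $Q$. The product along a negative tour has rank $k$ and $\lambda_1\cdots\lambda_k=-1$. This is a contradiction.

(c) A tree that is not tridiagonal has $c^\pm=1$ and a vertex with three neighbors. Two pebbles on two of these neighbors can be exchanged through the third, using each edge once in each direction. Parking up to $n-4$ further pebbles elsewhere gives all $2\le k\le n-2$.

On a cycle $Z$ of length $l$ and sign $\sigma$, place $j<l$ pebbles and advance each to the position of the next. This tour has sign $(-1)^{j-1}\sigma$. It is negative for
\[
j=1+c^+(Z),\ 3+c^+(Z),\ \dots,\ l-1-c^-(Z).
\]
This proves the assertion for cyclic networks. In the remaining case take $Z$ from Lemma~\ref{short}. Parking up to $n-l\ge1$ pebbles outside $Z$ gives all $c^+(Z)<k<n-c^-(Z)$. The same construction on a negative cycle of $G$ gives $k=1$, and on a negative cycle of $-G$ it gives $k=n-1$.
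\end{proof}

\subsection{Itineraries}\label{s52}

From now on $E=\R^n/\R(1,\dots,1)$, $m=n-1$, and $J=\{1+c^+,\dots,m-c^-\}$.

For a smooth $T$-periodic function $v:\R\to\R^n$, let $\cA(v)$ be the convex set of piecewise smooth $G$-matrix functions $A$ on $[0,T]$ with $\dot v=Av$. Define $\overline\cA(v)$ in the same way, but allow entries on arcs to vanish. We call $v$ an \emph{itinerary} if $\cA(v)\ne\emptyset$, some component of $v$ has a zero, and all zeros of components are simple, occur at distinct times, and avoid $t=0$.

For a solution of $\dot\xi=A\xi$, put $\tau_i=\xi_i/v_i$. Away from the zeros of $v$,
\begin{equation}\label{tau}
\dot\tau=\sum_{j\to i}\kappa_{ij}(t)\Lambda_{ij}\tau,\qquad\kappa_{ij}=a_{ij}v_j/v_i,\qquad\Lambda_{ij}=E_{ij}-E_{ii}.
\end{equation}
The $\kappa_{ij}$ are arbitrary functions of prescribed signs. Let $M(A)\in GL(E)$ be the map $\tau(0)\mapsto\tau(T)$. Its spectrum is that of the monodromy matrix of $A$, with one eigenvalue $1$ removed. Call $A\in\cA(v)$ \emph{regular} if $M$ is a submersion at $A$ along some finite-dimensional affine family in $\cA(v)$. Set
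\[
U(v)=\{M(A):A\text{ regular}\},\qquad S(v)=\bigcup_{q\ge1}U(v)^q.
\]
Both sets are open.

Two itineraries with the same sequence of sign vectors differ by a time change and by positive factors in each component. These changes preserve $\tau$ and $U(v)$, so we identify such itineraries. They can then be concatenated, and $U(v')U(v)\subset U(vv')$. Reversing time replaces $G$ by $-G$, inverts $S(v)$, and exchanges the indices $k$ and $m-k$.

\begin{lem}\label{reg}
\begin{enumerate}[\rm(a)]
\item Every path in $\overline\cA(v)$ is a uniform $L^1$ limit of paths of regular elements. An element of $\cA(v)$ can be made regular by a change, and with variations, supported in any given interval.
\item If $k$ is dominated for $S(v)$, then $\lambda_1\cdots\lambda_k>0$ on $U(v)^{2q}$ for every $q$.
\item The indices $c^+$ and $m-c^-$ are dominated for $S(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
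(a) By convexity we may assume that the path lies in $\cA(v)$. For distinct $i,j,k$ we have $[\Lambda_{ij},\Lambda_{jk}]=\Lambda_{ik}-\Lambda_{ij}$. So the matrices in \eqref{tau} generate all matrices with zero row sums, and these induce $\mathfrak{gl}(E)$. On a short interval free of zeros, replace the $\kappa_{ij}$ by the piecewise constant functions given by Krener's theorem. Their integrals are arbitrarily small.

(b) By convexity and (a), any two elements of $U(v)^{2q}$ are close to the ends of a path in $U(v)^{2q}$. So the sign of $\lambda_1\cdots\lambda_k$ is constant on this set, which contains squares.

(c) If $c^+=1$, the monodromy matrices are positive after reflections. Their Perron solutions have no zeros, so they are not multiples of $v$. Hence the Perron root is a strictly dominant eigenvalue on $E$. Reverse time for $c^-$.
\end{proof}

\subsection{Realization along periodic orbits}\label{s53}

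Let $p$ be a $T$-periodic orbit of a smooth $G$-system, and suppose that $v=\dot p$ is an itinerary. A time $t$ is \emph{good} if no $v_i(t)$ vanishes and $p_{[i]}(s)\ne p_{[i]}(t)$ for all $i$ and all $s\not\equiv t$. Good times form an open set. The orbit is \emph{simple} if all but finitely many times in a period are good. We then assume that $0$ is good.

Near a good time, the local inverses $t_i=p_i^{-1}(x_i)$ are coordinates. Fix $i$ and put $\zeta=(t_j-t_i)_{j\to i}$. Then $(t_i,\zeta)$ are coordinates on a tube in the space of $x_{[i]}$, and this tube meets the projected orbit only at the times under consideration, where $\zeta=0$. We identify the section $\{\sum t_i=0\}$ through $p(0)$ with a neighborhood of $0$ in $E$. The derivative of the return map is then $M(Df(p))$.

A \emph{model} over $v$ is an equation $\dot\xi=A\xi$, $A\in\cA(v)$, in which finitely many terms $\gamma(t,\tau_j-\tau_i)$, with $j\to i$, have been added to $\dot\tau_i$. Each $\gamma$ is smooth, piecewise in $t$, and has compact support avoiding the zeros of $v$. We require the Jacobian to remain a $G$-matrix. The time-$T$ map of a model induces a map of $E$.

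A \emph{logarithmic cutoff} is a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$, for which the support and $\sup|\rho\chi'(\rho)|$ are as small as we wish.

\begin{lem}\label{real}
\begin{enumerate}[\rm(a)]
\item Let $A\in\cA(v)$ be smooth and equal to $Df(p)$ outside a compact set of good times. Then some $G$-system has the orbit $p$ with linearization $A$.
\item If $p$ is simple, every $g\in U(v)$ is the derivative of the return map of a $G$-system with the orbit $p$.
\item If $p$ is simple, the map induced by any model over $v$ is a limit of return maps of $G$-systems.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $b_{ij}=a_{ij}-\partial_jf_i(p)$. With a logarithmic cutoff $\chi$, add to $f_i$ the function
\[
\chi(|\zeta|)\sum_{j\to i}b_{ij}(t_i)v_j(t_i)\zeta_j.
\]
It vanishes on the orbit. On the tube, the new $\partial_jf_i$ is arbitrarily close to a convex combination of $a_{ij}$ and $\partial_jf_i(p)$, so its sign is correct. On the orbit it equals $a_{ij}$. The diagonal entries then agree because $Av=\dot v$.

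(b) Let $A_c$ be a family through a regular $A$ with $M(A)=g$, along which $M$ is a submersion. Replace it by $\beta A_c+(1-\beta)Df(p)$. Here $0\le\beta\le1$ is smooth and vanishes near $0$, $T$, the discontinuities, and the times that are not good. As $\beta\to1$ in $L^1$, the resulting maps $c\mapsto M$ converge in $C^1$. So they attain $g$, and (a) applies.

(c) The same cutoff reduces us to a smooth model that differs from $Df(p)$ only on a compact set of good times in $(0,T)$. By (a) we may assume $Df(p)=A$. For each nonlinear term, add to $f_i$
\[
\delta\,v_i(t_i)\,\gamma(t_i,\zeta_j/\delta)\,\chi(|\zeta|),
\]
with a fixed cutoff of small support. For small $\delta$, the derivatives with respect to the inputs are close to convex combinations of those of $A$ and of the model. So we obtain a $G$-system.

If $x=p(t)+\delta\xi$, then $t_i=t+\delta\tau_i+O(\delta^2)$. Hence the equation for $\xi$ converges to the model in every $C^r$ norm on bounded sets. The rescaled projection along the flow onto the section converges to the projection along $v(0)$. Thus the return maps $P_\delta$ satisfy that $\delta^{-1}P_\delta(\delta\,\cdot)$ converges to the induced map.
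\end{proof}

\begin{lem}\label{simple}
Suppose that every $p_{[i]}$ has least period $T$. If $p$ is real analytic, it is simple. If $1$ is not an eigenvalue of $M(Df(p))$, then some $G$-system has a simple orbit with the same itinerary.
\end{lem}

\begin{proof}
The curve $p_{[i]}$ is an immersion, since no two components of $v$ vanish together. If it is analytic and has infinitely many pairs of times with equal values, then $p_{[i]}\circ\theta=p_{[i]}$ for a local diffeomorphism with $\theta(t)\not\equiv t$. The equation gives $\dot p_i\circ\theta=\dot p_i$, and differentiation gives $\theta'\,\dot p_i\circ\theta=\dot p_i$. So $\theta$ is a translation and $p_{[i]}$ has a smaller period, a contradiction.

For the second assertion, convolve $f$ with a narrow Gaussian. This gives an analytic $G$-system. The orbit persists, and so do its itinerary and the condition on least periods.
\end{proof}

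An itinerary $v$ is \emph{elliptic} if some element of $U(v)$ has a non-real eigenvalue of modulus one.

\begin{lem}\label{cable}
If an elliptic itinerary $v$ is carried by a simple orbit, then so is $v^q$ for all large $q$.
\end{lem}

\begin{proof}
The primitive $q$th roots of unity become dense in the circle as $q\to\infty$. So for large $q$, some $g\in U(v)$ has a vector $y$ of least period $q$. After a small conjugation, each vector $g^ky-y$, $0<k<q$, has pairwise distinct coordinates. Realize $g$ by Lemma~\ref{real}(b).

The solution $x(t)$ starting at $\delta y$ meets the section at the points $\delta g^ky+O(\delta^2)$. Let $T_\delta$ be the time of the $q$th return. On a short fixed interval $[0,t_0]$, interpolate from $x(t+T_\delta)$ to $x(t)$. We obtain a closed curve that solves the equation up to an error supported in $[0,t_0]$, of size $O(\delta^2)$ in $C^1$.

In each tube, the $\zeta$-coordinate of this piece differs by at least $c\delta$ from that of the other $q-1$ strands, for some $c>0$. Add to $f_i$ the $i$th component of the error, as a function of $t_i$, times a cutoff of width $c\delta/2$ around this piece. The change is $O(\delta)$ in $C^1$. So the closed curve is an orbit of a $G$-system. Its itinerary is $v^q$, and the times in $(0,t_0)$ are good. By Lemmas~\ref{reg}(a) and~\ref{real}(a), a smooth change of the linearization at these times removes any eigenvalue $1$. Now apply Lemma~\ref{simple}.
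\end{proof}

\subsection{Cores}\label{s54}

A \emph{core} of an itinerary $v$ is a proper subset $K$ of the vertices, spanning a subnetwork, with two properties. First, $\dot v_K=A_Kv_K$ for some $A_K\in\overline\cA(v_K)$. Second, each $k\notin K$ has a \emph{parent} $\pi(k)\to k$ such that iterating $\pi$ leads to $K$, the function $v_{\pi(k)}$ has a zero, and
\[
s_{k\pi(k)}v_{\pi(k)}\dot v_k>0\quad\text{at every zero of }v_k.
\]
The \emph{depth} of a vertex is the number of iterations needed to reach $K$. Cores are preserved by reflections and by time reversal.

\begin{lem}\label{extend}
Suppose that a subnetwork on a proper subset $K$ has a simple orbit $p$, all of whose components have least period $T$. Then $G$ has a simple orbit whose itinerary has the core $K$ and restricts to $\dot p$ on $K$.
\end{lem}

\begin{proof}
By Lemma~\ref{real}(b), we may assume that the return map has no eigenvalue $1$. Choose parents by strong connectivity. Add the other vertices one at a time, with equations $\dot x_k=c(s_{k\pi(k)}x_{\pi(k)}-x_k)$. For large $c$ the periodic solution is $s_{k\pi(k)}p_{\pi(k)}(t-1/c)+O(c^{-2})$ in $C^2$. So its critical points are nondegenerate, occur at new times, and satisfy the required inequality. Its least period is $T$. Add $\varepsilon s_{ij}x_j$ to $f_i$ for each missing arc. The orbit persists, and Lemma~\ref{simple} applies.
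\end{proof}

A \emph{kick} along $j\to i$ is a jump $\xi_i\mapsto\xi_i+cs_{ij}\xi_j$ with $c>0$. It is \emph{allowed} at time $t$ if $v_i(t)\ne0$, and either $v_j(t)=0$ or $j$ is deeper than $i$.

\begin{lem}\label{core}
Let $K$ be a core of $v$.
\begin{enumerate}[\rm(a)]
\item For any $A_K\in\overline\cA(v_K)$ and any numbers $\mu_k>0$, there is a decoupled system
\[
\dot\xi_K=A_K\xi_K,\qquad\dot\xi_k=a_{kk}(t)\xi_k\quad(k\notin K),
\]
with outer multipliers $\mu_k$ and the following property. After inserting finitely many allowed kicks, its monodromy matrix is $\lim_{\varepsilon\to0}D_\varepsilon\Phi_\varepsilon D_\varepsilon^{-1}$. Here $D_\varepsilon=\operatorname{diag}(\varepsilon^{\operatorname{depth}i})$, and $\Phi_\varepsilon$ is the monodromy matrix of a regular element of $\cA(v)$. The approximation can be made continuous and uniform along paths of data.
\item $S(v)$ satisfies {\rm(S2)}, provided $J\neq\emptyset$.
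\item Suppose that all arcs inside $K$ are positive, that some $A_K$ is irreducible at all times, and that every other arc admits an allowed kick. Let $G/K$ be obtained by contracting $K$ to one vertex $*$ and deleting loops. If $G/K$ has a negative $k$-tour, then $k$ is not dominated for $S(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In row $k\notin K$, use only the entry $a_{k\pi(k)}=\dot v_k/v_{\pi(k)}$ near the zeros of $v_k$, and only the entry $a_{kk}=\dot v_k/v_k$ elsewhere. Together with $A_K$ this defines an element of $\overline\cA(v)$. For any arc we may add
\begin{equation}\label{add}
c(t)s_{ij}\Bigl(E_{ij}-\frac{v_j}{v_i}E_{ii}\Bigr),\qquad c\ge0\text{ supported where }v_i\ne0.
\end{equation}
Since $v_{\pi(k)}/v_k$ takes both signs, such terms on parent arcs give $\exp\int a_{kk}$ any positive value. Conjugation by $D_\varepsilon$ multiplies the parent entries by $\varepsilon$.

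For a kick of size $c$, add a term \eqref{add} concentrated near the given time, with integral $c\,\varepsilon^{\operatorname{depth}j-\operatorname{depth}i}$. Shrink its support first, and then let $\varepsilon\to0$. After conjugation the off-diagonal entry has integral $c$. The diagonal entry tends to zero in $L^1$, because the kick is allowed. Conclude with Lemma~\ref{reg}(a).

(b) Some vertex of $K$ is a parent, so $v_j/v_i$ takes both signs on some arc inside $K$. By \eqref{add}, the core monodromy can have any positive determinant. Make it larger than $1$, and take all $\mu_k$ larger than the moduli of all core multipliers. Then $\sum\log|\lambda_k|$ is positive, and it stays positive when the largest term is removed. It also stays positive when the smallest term is removed, since either that term is nonpositive or all terms are positive. The opposite choice gives a negative sum.

(c) The core monodromy is positive, with Perron root $\mu>1$. Let $e_*$ be its Perron vector. For a set $Q$ of vertices of $G/K$, let $P_Q$ be the sum of the coordinate projections for the outer vertices in $Q$ and, if $*\in Q$, the Perron projection.

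Choose $\mu'=\mu$ if $*\in Q$, and $\mu'>\mu$ otherwise. Give the outer vertices in $Q$ the multiplier $\mu'$, and the others the multiplier $1/2$. The decoupled monodromy $\Phi$ then satisfies $(\mu')^{-N}\Phi^N\to P_Q$.

Consider a move from $Q$ to $Q'$, and let $\Phi'$ contain one kick along its arc. Then $P_{Q'}\Phi'P_Q$ acts as in the proof of Proposition~\ref{tours}(b), up to positive factors. So the product along the tour has rank $k$ and $\lambda_1\cdots\lambda_k<0$. Replace the projections by long powers, keeping the total number of periods even, and apply (a). The $k$ leading eigenvalues are then very large, so the trivial eigenvalue $1$ is not among them. We obtain an element of some $U(v)^{2q}$ with $\lambda_1\cdots\lambda_k<0$. Lemma~\ref{reg}(b) finishes the proof.
\end{proof}

\subsection{Networks that are not trees}\label{s55}

\begin{prop}\label{cycle}
If $G$ is neither a tree nor cyclic, it has a simple orbit with an elliptic itinerary $v$ such that $S(v)$ satisfies {\rm(S1)} and {\rm(S2)} for $J$.
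\end{prop}

\begin{proof}
\emph{Step 1: the orbit.} Let $Z$ be as in Lemma~\ref{short}, with vertex set $K=\{1,\dots,l\}$ in cyclic order and sign $\sigma$. The eigenvalues of the signed cyclic shift on $Z$ are the $l$th roots of $\sigma$, and one of them is non-real. Subtracting its real part gives a linear system with a solution $p_k=\cos(2\pi t/T-\phi_k)$.

Perturb the phases so that they are distinct modulo $\pi$, and solve $\dot p_k=a_{kk}p_k+a_{k,k-1}p_{k-1}$ for the coefficients. The characteristic polynomial is $\prod(\lambda-a_{kk})-\prod a_{k,k-1}$. So a further small change of the diagonal makes the positive imaginary parts of the eigenvalues rationally independent. Subtract a scalar to make the chosen pair imaginary again. Call the resulting matrix $A_K$, and keep the notation $p$, $T$. Lemmas~\ref{simple} and~\ref{extend} give a simple orbit of $G$ whose itinerary $v$ has the core $K$. Condition (S2) holds by Lemma~\ref{core}(b).

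Order the $l-1$ nontrivial multipliers of the core by modulus. The positions from $1+c^+(Z)$ to $l-1-c^-(Z)$ are filled by non-real pairs of distinct moduli and by a single multiplier $1$. Suppose that a pair occupies the positions $j,j+1$. Choose each of the $n-l$ outer multipliers very large or very small. By Lemma~\ref{core}(a), none of $j,\dots,j+n-l$ is dominated.

\emph{Step 2: the multiplier $1$.} Take a path $b\to k_1\to\dots\to k_\nu\to a$ with $a,b\in K$ and distinct $k_i\notin K$. On each arc but the last, insert a kick of size $1$ at a zero of the component of $v$ at its tail. Let $t_1$ be the time of the first kick. On the last arc insert a kick of size $\varepsilon$ at a time $t_0\in(t_1-T,t_1)$, taken modulo $T$. Any $t_0$ other than a zero of $v$ is allowed. Let $\mu=\mu_{k_1}$ be near $1$, and fix the other outer multipliers very large or very small.

Follow a solution with $\xi(t+T)=\lambda\xi(t)$ once around the path. We find that the kicks multiply the characteristic polynomial of the decoupled system by
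\[
1-\varepsilon\,\frac{\kappa\lambda^{N}\Theta(\lambda)}{\prod_i(\lambda-\mu_{k_i})},\qquad
\Theta(\lambda)=e_b^{\top}e^{(t_1-t_0)A_K}\bigl(\Id-\lambda^{-1}e^{TA_K}\bigr)^{-1}e_a,
\]
for some $\kappa>0$ and some integer $N$. The pole of $\Theta$ at $1$ is at most simple. Its residue is a sinusoid of period $T$ in $t_0$. This sinusoid is nonzero, because the left and right eigenvectors of $A_K$ have no zero entries. So we can give the residue either sign.

For a suitable $t_0$, the two nontrivial multipliers near $1$ therefore solve
\[
(\lambda-1)(\lambda-\mu)=\varepsilon\rho(\lambda,\mu),\qquad\rho(1,1)<0,
\]
where $\rho$ is continuous in $\mu$, holomorphic in $\lambda$, and real for real $\lambda$. For $|\mu-1|\le\varepsilon^{2/3}$ the roots are $1\pm i\sqrt{\varepsilon|\rho(1,1)|}+o(\sqrt\varepsilon)$, so they are non-real. The imaginary part of the equation gives $2\operatorname{Re}\lambda=1+\mu+O(\varepsilon)$. Hence $|\lambda|^2=\mu+O(\varepsilon)$, and the pair crosses the unit circle as $\mu$ varies. By Lemma~\ref{core}(a), $v$ is elliptic. Moreover, if the multiplier $1$ had position $j$ in Step 1, then none of $j,\dots,j+n-l-1$ is dominated.

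\emph{Step 3: the extreme indices.} Steps 1 and 2 exclude every $k$ with $c^+(Z)<k<m-c^-(Z)$. Suppose that $c^+(Z)=1$ and $c^+=0$. Since $K$ spans a cyclic subnetwork, reflections make all arcs inside $K$ positive. A negative cycle of $G$ then gives a negative $1$-tour of $G/K$. Every component of $v$ has a zero, so Lemma~\ref{core}(c) shows that $1$ is not dominated. Time reversal treats the index $m-1$. With Lemma~\ref{reg}(c), this proves (S1).
\end{proof}

\subsection{Trees}\label{s56}

Let $G$ be a tree that is not starlike, with all arcs positive. It contains a subtree $G'$ formed by a path $a=a_0,a_1,\dots,a_l,a_{l+1}=b$, $l\ge0$, two further neighbors $y,z$ of $a$, and two further neighbors $y',z'$ of $b$.

Let $\omega$ be the following sequence of sign vectors on $G'$. The vertices $y,z,y',z'$ keep the signs $-,+,+,-$. The vertices $b,a_l,\dots,a_1,a$ change from $+$ to $-$ in this order, and then change back in the same order.

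We construct orbits as curves and find the equations afterwards. A smooth periodic pair $(u;w)$, with $u$ scalar and $w$ vector-valued, is \emph{compatible} if:
\begin{enumerate}[(K1)]
\item $u(t)=u(s)$, $t\not\equiv s$ and $w(t)\ge w(s)$ componentwise imply $\dot u(t)>\dot u(s)$;
\item at each zero of $\dot u$ we have $\ddot u\,\dot w_j>0$ for some $j$.
\end{enumerate}
By Lemma~\ref{kamke}, compatibility is $C^2$-open and gives an equation $\dot u=F(u,w)$ with all $\partial F/\partial w_j>0$.

\begin{lem}\label{seed}
There is an itinerary $\omega'$ such that, for every $q\ge1$, some $G'$-system has a simple orbit with itinerary $\omega^q\omega'$, all of whose components have the same least period.
\end{lem}

\begin{proof}
Write $\alpha=x_a$ and $\beta=x_b$, and denote the leaf coordinates by $y,z,y',z'$.

\emph{Step 1: the curve $(\alpha,\beta)$.} Let $(\alpha,\beta)$ run through the closed polygon
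\[
(-2,-8),\quad(3,0),\quad(-1,-7),\quad(2,8),\quad(-3,0),\quad(1,7),
\]
with corners rounded by small strictly convex arcs. Parametrize it so that a shift by half a period changes its sign. The curve turns counterclockwise at $\pm(2,8)$ and clockwise at the other corners. The critical points of $\alpha$ divide it into laps $I_1,\dots,I_6$, one for each side, with $I_1$ starting near $(-2,-8)$.

The first three sides lie below the line $\beta=4\alpha$, and the last three lie above it. On each vertical line, therefore, $I_4,I_5,I_6$ lie above $I_1,I_2,I_3$. Moreover $I_2$ is the lowest lap and $I_5$ the highest. On each horizontal line, the \emph{rising arc}, from the minimum of $\beta$ to its maximum, lies to the right of the \emph{falling arc}.

Let $\dot z=\alpha$. This function is periodic. Slow the curve down on a part of $I_2$ where $\alpha<0$, and symmetrically on $I_5$, until
\begin{equation}\label{zorder}
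\max_{I_3\cup I_4}z<\min_{I_6\cup I_1}z.
\end{equation}

\emph{Step 2: the vertex $a$.} Let $t_0\in I_1$ and $t_1\in I_2$ be the times at which $\alpha=5/2$. Choose $y$ so that it changes sign under the half-period shift, has exactly two critical points, both nondegenerate, vanishes at $t_0$, and is maximal at $t_1$. A positive level is crossed upward when $\alpha>5/2$, and downward when $\alpha<5/2$. Negative levels behave symmetrically. So $(y;\alpha)$ is compatible.

On each vertical line, the values of $y$ on the laps that are present increase in the order
\begin{equation}\label{yorder}
I_5,\ I_6,\ I_1,\ I_4,\ I_3,\ I_2.
\end{equation}
Let $t\not\equiv s$, $\alpha(t)=\alpha(s)$ and $\beta(t)\ge\beta(s)$. By Step 1 and \eqref{yorder}, we have $y(t)<y(s)$ unless $(t,s)$ lies in $I_4\times I_1$, $I_3\times I_1$ or $I_4\times I_6$. In these three cases $z(t)<z(s)$ by \eqref{zorder}. So the premise of (K1) never holds for $(\alpha;\beta,y,z)$. Condition (K2) holds with $\beta$ at the clockwise corners and with $y$ at $\pm(2,8)$.

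\emph{Step 3: the vertex $b$.} Let $\dot y'=\phi(\beta)$ and $\dot z'=\psi(\beta)$. Here $\phi$ and $\psi$ have positive derivatives, vanish at $-15/2$ and $15/2$ respectively, and have mean zero along the curve. Then $y'$ and $z'$ each have exactly two critical points, and $(y';\beta)$ and $(z';\beta)$ are compatible.

Consider two times with the same value of $\beta$. If they lie on the same arc, then $|\beta|<15/2$ between them, so $y'$ and $z'$ change in opposite directions. If they lie on different arcs, then $\alpha$ is larger on the rising arc and $y'$ is larger on the falling arc. So the premise of (K1) never holds for $(\beta;\alpha,y',z')$. Condition (K2) holds with $\alpha$ at the two global extrema of $\beta$, and with $y'$ or $z'$ at the other critical points. The zeros of the six velocities are simple and distinct.

\emph{Step 4: inserting $\omega$.} Near the point of $I_3$ where $\alpha=1/2$, the velocities of $y,z,y',z'$ have signs $-,+,+,-$. There we insert $q$ successive $C^0$-small wiggles in $(\alpha,\beta)$. In each, $(\dot\alpha,\dot\beta)$ passes with simple zeros through the signs $++$, $+-$, $--$, $-+$, $++$. We preserve $\int\alpha$, keep $y,y',z'$, and recompute $z$.

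The leaf pairs remain compatible, since their strict inequalities persist. For the same reason, the premise of (K1) at $a$ and $b$ still fails when one time is in the modified part and the other is away from it. When both times are near the modified part it fails because the two leaves move in opposite directions. This also gives (K2) at the new critical points.

\emph{Step 5: the path.} Replace $\alpha,\beta,y,y',z'$ by high Fourier truncations, and recompute $z$. If $l\ge1$, choose $0=\theta_0<\theta_1<\dots<\theta_l\ll\theta_{l+1}=1$, and let $x_k=x_{a_k}$ be the periodic solution of
\[
\varepsilon\dot x_k=\frac{x_{k+1}-x_k}{\theta_{k+1}-\theta_k}-\frac{x_k-x_{k-1}}{\theta_k-\theta_{k-1}},\qquad x_0=\alpha,\quad x_{l+1}=\beta.
\]
It is a trigonometric polynomial and tends to $(1-\theta_k)\alpha+\theta_k\beta$ as $\varepsilon\to0$. Replacing the input $\beta$ of $a$, or the input $\alpha$ of $b$, by such a combination does not affect compatibility. By openness, the resulting curve is an orbit of a $G'$-system for small $\varepsilon$.

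Near a zero $t_*$ of $\dot\alpha$, the velocity $\dot x_k$ has a simple zero close to $t_*-\theta_k\dot\beta/\ddot\alpha$. In the wiggles $\dot\beta\,\ddot\alpha>0$, so each wiggle contributes $\omega$. The remaining sequence $\omega'$ does not depend on $q$. All components have the full least period, and the orbit is analytic. It is simple by Lemma~\ref{simple}.
\end{proof}

\begin{prop}\label{tree}
If $G$ is a tree that is not starlike, it has a simple orbit with an elliptic itinerary $v$ such that $S(v)$ satisfies {\rm(S1)} and {\rm(S2)} for $J$.
\end{prop}

\begin{proof}
We first work on $G'$, for which $m'=l+5$.

\emph{Step 1: the semigroup of $\omega$.} The set $K_0=\{y',b,z'\}$ is a core of $\omega$. Indeed, $y'$ and $z'$ have opposite signs, so at each zero of the $b$-component one of them can drive the sign change. The parent of an outer vertex is its neighbor toward $b$. All arcs outside $K_0$ admit allowed kicks, since their tails either change sign or are the deepest vertices $y,z$.

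The graph $G'/K_0$ has $l+4$ vertices, and $a$ has three neighbors in it. So it has negative $k$-tours for $2\le k\le l+2$. By Lemma~\ref{core}(c) these indices are not dominated for $S(\omega)$. By time reversal, neither are $3,\dots,l+3=m'-2$. Lemmas~\ref{reg}(c) and~\ref{core}(b) and Theorem~\ref{crit}(a) give, for some $q_0$,
\[
g_*=\operatorname{diag}(\mu_+,\Id,\mu_-)\in U(\omega)^{q_0},\qquad\mu_+>1>\mu_->0,
\]
in a splitting $E^u\oplus E^c\oplus E^s$ with $\dim E^c=l+3\ge3$.

\emph{Step 2: the semigroup of $\omega^q\omega'$.} Let $GL^+(E^c)$ act trivially on $E^u\oplus E^s$. It commutes with $g_*$ and is connected, and $U(\omega)^{q_0}$ is open. So for $R$ in any compact subset of this group and all large $N$, we have $g_*^NR\in U(\omega)^{Nq_0}$.

Choose $X\in U(\omega')$ such that $X_{uu}\ne0$ and $X_c=X_{cc}-X_{cu}X_{uu}^{-1}X_{uc}$ is invertible. Then $Xg_*^NR\in U(v')$ for $v'=\omega^{Nq_0}\omega'$, and
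\[
\mu_+^{-N}\det(Xg_*^NR-\lambda)\longrightarrow-\lambda X_{uu}\det(X_cR-\lambda).
\]
So one eigenvalue tends to infinity, one tends to zero, and the others tend to those of $X_cR$. The matrix $X_cR$ is arbitrary except for the sign of its determinant, and $\dim E^c\ge3$. Hence, for a fixed large $N$, the set $U(v')$ contains elements rotating at each of $2,\dots,m'-2$, elements showing (S2), and a path along which a simple non-real eigenvalue crosses the unit circle. With Lemma~\ref{seed}, this proves the proposition if $G=G'$.

\emph{Step 3: the rest of the tree.} Otherwise, Lemma~\ref{extend} extends $v'$ to the itinerary $v$ of a simple orbit, with the vertices of $G'$ as core. Choose each outer multiplier very large or very small. By Lemma~\ref{core}(a), we get elements rotating at each of $2,\dots,m-2$. Thus (S1) holds, and (S2) holds by Lemma~\ref{core}(b). Finally, a regular element of $\cA(v')$ with a simple non-real multiplier of modulus one lies on a path along which this multiplier crosses the circle. By Lemma~\ref{core}(a), $v$ is elliptic.
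\end{proof}

\subsection{Proof of the main theorems}\label{s57}

\begin{proof}[Proof of Theorem~\ref{A}]
The lower bounds follow from Proposition~\ref{tours}. Tridiagonal networks have NICs of width $1$ \cite{Smillie,FO1}. Cyclic networks have NICs of width at most $2$; see \cite{FO2} and \cite[Section 6.1]{CZZ}, the case $n=2$ being trivial.

In general, if $c^+=1$, all $G$-systems are strongly monotone for an orthant $O^+$, and $O^+\cup-O^+$ is a cone of rank $1$. If $c^-=1$, the same holds in backward time for an orthant $O^-$. The complement of $\operatorname{Int}(O^-\cup-O^-)$ is then a strictly invariant cone of rank $n-1$. When both cones exist they are nested, because $O^-\ne\pm O^+$. This gives the upper bound $n-c^+-c^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{tours} and Theorem~\ref{A}, $S_G$ has consecutive dominated indices with $j_1-j_0=d(G)$. Under (H3) we may take $j_0=0$. Condition (S2) holds because $S_G$ is invariant under positive scalars.

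Consider the systems \eqref{forced} whose forcing vanishes near $t=0$. The limits of their period maps are closed under composition. They include $e^{tL}$ for $t>0$. By strong forcing over a short period, they also include the positive diagonal matrices and the maps $x\mapsto x+\eta\gamma(x_1)e_1$ for small $\eta$.

For an arc $j\to i$, conjugate $e^{c\varepsilon^2L}$ by the diagonal matrix with entry $\varepsilon^{-1}$ at $i$, $\varepsilon$ at $j$, and $1$ elsewhere. The limit as $\varepsilon\to0$ is $\Id+cL_{ij}E_{ij}$. By the Lie--Trotter formula, every element of $\Sigma$ is a limit. Theorem~\ref{crit}(b) gives $k$-universality for $k\le d(G)$.

Let $k>d(G)$. Choose $h$ with $k-1$ hyperbolic fixed points inside $B^k$, such that the derivative at the $j$th one rotates at $j$. Suppose that a good approximation of $h$ is realized on a disc with $\dim N^u=u$. Then for each $j$ the period map has a fixed point at which its derivative rotates at $u+j$. These derivatives lie in $\overline{S_G}$. So the $k-1\ge d(G)$ consecutive indices $u+1,\dots,u+k-1$ are not dominated. This contradicts Proposition~\ref{tours}(a).
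\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $v$ from Proposition~\ref{cycle} or~\ref{tree}. Fix an arc $j\to i$, and put $e=e_i$ and $\ell(\tau)=\tau_j-\tau_i$. Then $\ell(e)=-1$.

Given $g\in U(v)^q$, choose a small $\kappa\neq0$, with the sign of $\kappa_{ij}(0)$, such that $g'=ge^{-\kappa\Lambda_{ij}}\in U(v)^q$. The isotopy
\[
e^{t\kappa\Lambda_{ij}}\circ(\Id+t\eta\,e\,\gamma\circ\ell),\qquad0\le t\le1,
\]
is generated by an equation $\dot\tau_i=\kappa\ell(\tau)+\eta\tilde\gamma(t,\ell(\tau))$. The function $\tilde\gamma$ has compact support, and its derivatives are bounded uniformly for small $\eta$. So for small $\eta$ the derivative of the right side with respect to $\tau_j$ has the sign of $\kappa$. Compress this equation into a short initial time interval, and add it to a linear model for $g'$. We obtain models over $v^q$ whose maps converge to \eqref{shear}.

By concatenation, every composition of maps \eqref{shear} is a limit of maps of models over a power of $v$. If the composition is long, this power is carried by a simple orbit, by Lemma~\ref{cable}. Lemma~\ref{real}(c) and Theorem~\ref{crit}(b) now give $k$-universality for $k\le|J|=d(G)-1$, with $\dim N^u=c^+$.

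Conversely, choose $h$ with a hyperbolic sink and a hyperbolic source. If $c^+=1$, every nonconstant periodic orbit has a multiplier larger than $1$, as in Lemma~\ref{reg}(c). If $c^-=1$, it has one smaller than $1$. The sink thus forces $\dim N^u\ge c^+$, and the source forces $\dim N^s\ge c^-$. Hence $k\le n-1-c^+-c^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $k=d-1$. We have $k\ge2$, because $J$ accommodates a non-real pair. Let $h$ be a product of $\lfloor k/2\rfloor$ orientation-preserving planar diffeomorphisms with a mixing Plykin attractor \cite{Ply}, and of a contraction if $k$ is odd. Rescale it so that the attractor lies inside $B^k$. Hyperbolic attractors persist, and the disc in Theorem~\ref{C} is attracting. So the flow has a hyperbolic attractor with $\lfloor k/2\rfloor$ unstable directions. It carries a physical measure by \cite{BR}.

For the torus, let $h$ be the identity on an embedded $(k-1)$-torus inside $B^k$, and let it contract the normal direction. The torus persists for $\tilde h$ \cite{HPS}, with dynamics isotopic to the identity. Its suspension is a normally attracting $k$-torus. Both objects persist under $C^1$-small perturbations.
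\end{proof}

\section{Application}\label{s6}

We now modify, as little as possible, the two classes of equations studied in \cite{CZZ}.

\subsection{Cyclic feedback systems with one additional arc}

Consider a cyclic network, unidirectional or bidirectional, with $n\ge4$ vertices. Add one arc, of either sign, between two vertices that are not neighbors.

\begin{thm}\label{app1}
The return maps of dissipative systems on the enlarged network are $(n-3)$-universal. If the enlarged network has a negative cycle of even length, they are $(n-1)$-universal.
\end{thm}

\begin{proof}
The new arc closes a cycle of length between $3$ and $n-1$, so (H2) holds. A negative cycle of even length gives $c^+=c^-=0$. Apply Theorem~\ref{C}.
\end{proof}

For example, a unidirectional negative feedback loop of even length $n$ with one such shortcut has only $n+1$ arcs. Its return maps, in suitable coordinates, are dense among all orientation-preserving embeddings of $B^{n-1}$.

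\subsection{Scalar parabolic equations on metric graphs}

Let $\Gamma$ be a compact connected metric graph. On $H^1(\Gamma)$, consider
\begin{equation}\label{pde}
u_t=a(x)u_{xx}+f(t,x,u),
\end{equation}
with continuity and Kirchhoff conditions at the vertices. Here $a>0$ and $f$ are continuous and smooth on each edge, and $f$ is periodic in $t$. On an interval, bounded solutions converge to periodic ones \cite{BPS}. On the circle, their limit sets under the period map embed in the plane \cite{Ter}.

\begin{thm}\label{app2}
If $\Gamma$ has a vertex of degree at least three, then the period maps of the equations \eqref{pde} are $k$-universal for every $k$.
\end{thm}

\begin{proof}
We reduce \eqref{pde} to a network, in the spirit of \cite{Fu}. Subdivide $\Gamma$ by points $x_1,\dots,x_n$, with $n\ge k+2$, into a simple graph with edge lengths $l_{ij}$. Put
\[
(Lz)_i=\sum_{j\sim i}\frac{z_j-z_i}{l_{ij}}.
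\]
The network of $L$ has a vertex with three neighbors, so it is neither tridiagonal nor cyclic. Thus $d\ge n-2\ge k$. By the proof of Theorem~\ref{B}, it suffices to obtain each system \eqref{forced} as a limit of equations \eqref{pde} restricted to strongly attracting invariant manifolds.

Choose positive densities $m_\varepsilon$ with $m_\varepsilon\,dx\to\sum\delta_{x_i}$ weakly. Put $a=1/m_\varepsilon$ and $A_\varepsilon=-a\partial_x^2$. The inner products
\[
\langle u,w\rangle_\varepsilon=\int_\Gamma(u_xw_x+m_\varepsilon uw)\,dx
\]
on $H^1(\Gamma)$ are uniformly equivalent. The self-adjoint operator $R_\varepsilon=(A_\varepsilon+1)^{-1}$ is given by $\langle R_\varepsilon u,w\rangle_\varepsilon=\int m_\varepsilon uw$. Since $H^1(\Gamma)$ embeds compactly in $C(\Gamma)$, these forms converge in norm, and so does $R_\varepsilon$. The limit vanishes on functions that vanish at all $x_i$, and it equals $(1-L)^{-1}$ on piecewise affine functions.

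Let $P_\varepsilon$ be the spectral projection for the first $n$ eigenvalues of $A_\varepsilon$, and let $P_0$ be piecewise affine interpolation. It follows that $P_\varepsilon\to P_0$ and $A_\varepsilon P_\varepsilon\to-LP_0$ in norm, while the next eigenvalue $\nu_\varepsilon$ tends to infinity.

Put $f(t,x,u)=\sum_i\chi_i(x)f_i(t,u)$, where the $\chi_i$ are fixed cutoffs with disjoint supports, equal to $1$ near $x_i$. This defines a smooth map on $H^1(\Gamma)$, independent of $\varepsilon$, whose derivatives are bounded on bounded sets. Cut it off outside a large ball.

Since $\nu_\varepsilon\to\infty$, the invariant manifold theorem \cite{CL} gives a time-periodic invariant graph over the range of $P_\varepsilon$. For any fixed $r$ its $C^r$ norm is $O(1/\nu_\varepsilon)$, and its rate of normal attraction tends to infinity. The equation on this graph converges to \eqref{forced} in $C^r$ on the region where the cutoff is inactive, and this region can be made arbitrarily large. Theorem~\ref{crit}(b) applies to the reduced period maps, and the remaining directions are added to $N^s$.
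\end{proof}

\appendix
\section{An extension lemma}\label{appA}

\begin{lem}\label{kamke}
Compatibility is open in the $C^2$ topology. If $(u;w)$ is compatible, then $\dot u=F(u,w)$ for a smooth, globally defined $F$ with $\partial F/\partial w_j>0$ for all $j$.
\end{lem}

\begin{proof}
Condition (K2) is open, and so is (K1) for pairs of times away from the diagonal. Nearby times with $u(t)=u(s)$ lie near a critical point of $u$. There (K2) gives $(\dot u(t)-\dot u(s))(w_j(t)-w_j(s))>0$, which implies (K1). This proves openness.

No condition is imposed on $\partial F/\partial u$. By a partition of unity in $u$, it therefore suffices to construct $F$ for $u$ near one level $u_0$. This level is attained at finitely many times $t_\nu$. By (K1), the points $w^\nu=w(t_\nu)$ are distinct.

We first solve the problem near each $(u_0,w^\nu)$. If $\dot u(t_\nu)\ne0$, express $t$ locally as a function of $u$. Otherwise express it as a function of the coordinate $w_j$ given by (K2). In both cases, for small $\varepsilon>0$,
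\[
F_\nu(u,w)=\dot u(t)+\varepsilon\sum_i\bigl(w_i-w_i(t)\bigr)
\]
has positive $w$-derivatives near $(u_0,w^\nu)$ and equals $\dot u$ on the curve.

By (K1), the numbers $d_\nu=\dot u(t_\nu)-\varepsilon\sum_iw_i^\nu$ increase with $w^\nu$ when $\varepsilon$ is small. For small $\eta>0$, the function
\[
w\mapsto\max\Bigl(\{\min_\nu d_\nu\}\cup\{d_\nu:w\ge w^\nu-(\eta,\dots,\eta)\}\Bigr)
\]
is nondecreasing and equals $d_\nu$ near $w^\nu$. Mollify it and add $\varepsilon\sum w_i$. We obtain a function $F^0(w)$ with positive derivatives and $F^0(w^\nu)=\dot u(t_\nu)$.

With a logarithmic cutoff $\chi$, put
\[
F=F^0+\sum_\nu\chi(|w-w^\nu|)(F_\nu-F^0).
\]
At $u=u_0$ we have $F_\nu-F^0=O(|w-w^\nu|)$, so the $w$-derivatives of $F$ are positive. They remain positive for $u$ near $u_0$. For such $u$ the curve lies where one of the cutoffs equals $1$, so $F=\dot u$ on it.
\end{proof}

\section{The exclusion of starlike trees}\label{appB}

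We check that Theorem~\ref{C} cannot hold on a starlike tree, because no system on such a tree has a nonconstant periodic orbit. This fact is not used elsewhere in the paper.

Make all arcs positive, and let $0$ be a vertex whose removal leaves only paths attached to it at an end. We call these paths legs. Suppose that $x(t)$ is a nonconstant periodic solution, with $x_0$ maximal at $t=0$.

Number a leg $1,\dots,k$ outward, and add to $f_k$ a fictitious input $x_{k+1}\equiv0$. After a change far from the orbit, each $f_i$ is onto as a function of $x_{i+1}$. Put $e_0=x_0(0)$ and $e_1=x_1(0)$, and define $e_2,\dots,e_{k+1}$ by $f_i(e_{i-1},e_i,e_{i+1})=0$. Then $w=x-e$ satisfies
\[
\dot w_i=a_iw_{i-1}+b_iw_i+c_iw_{i+1},\qquad a_i,c_i>0,\quad1\le i\le k.
\]
Since $w_0\le0$, the vector $W=(-1,w_1,\dots,w_{k+1})$ solves a tridiagonal linear system with nonnegative off-diagonal entries. The number of sign changes of such a solution, with zeros omitted, does not increase \cite{Sch}. By periodicity it is constant.

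As $x(0)$ is not an equilibrium, there is a least $j\ge2$ such that $w_j(0)\ne0$ on some leg. Successive integration gives $w_0(t)=O(|t|^j)$ and, on each such leg,
\[
w_i(t)=\gamma_iw_j(0)t^{j-i}+o(|t|^{j-i}),\qquad\gamma_i>0,\quad1\le i\le j.
\]
If $j\ge3$, the vector $(-1,w_1,\dots,w_j)$ has at least two sign changes just before $t=0$, and at most one just after. If $j=2$, then $\ddot x_0(0)\le0$ forces $w_2(0)<0$ on some leg, and there the count drops from two to zero. The count for $(w_j,\dots,w_{k+1})$ does not increase near $t=0$, because $w_j$ keeps its sign. So the count for $W$ drops, a contradiction.

\end{document}
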